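\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BM}{\mathrm{BM}}

\begin{document}

\title{Homological representations of the Birman--Murakami--Wenzl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lawrence-Krammer representation is one of the irreducible representations of the Birman--Murakami--Wenzl algebra. We obtain the others from the homology of configuration spaces of the punctured disk, which answers a question of Bigelow. The construction is to take the image of homology in relative homology. We show that over any field it turns representations of the algebra into representations of the algebra, and that for generic parameters it adds a new first row to a partition.
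\end{abstract}

\maketitle

\section{Introduction}

The Lawrence-Krammer representation of the braid group $B_n$ is defined using the space of pairs of points in a punctured disk \cite{La90}. It is faithful \cite{Bi01}, \cite{Kr02}, and Zinno \cite{Zi01} recognised it as an irreducible representation of the Birman--Murakami--Wenzl (BMW) algebra. Our aim is to give the remaining irreducible representations of this algebra a topological meaning.

Bigelow showed in \cite{Bi03} that at $t=-q^{-1}$ the image of homology in relative homology is the $(n-2,2)$ representation of the Temperley-Lieb algebra. In \cite{Bi04} he replaced the two points by $m$ points, and the parameter $t$ by a representation $V$ of $B_m$. This gives a representation $W_n(V)$ of $B_n$. He proved that if $V$ factors through the Hecke algebra then so does $W_n(V)$, and asked whether there is a similar construction for the BMW algebra \cite[Section 6]{Bi04}. We show that the same construction works, provided one lets a parameter shift.

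Write $\cB_n(q,\nu)$ for the BMW algebra, scaled so that the braid generators have eigenvalues $1$, $-q$ and $\nu$.

\begin{thm}\label{thm:bmw}
Let $q\neq1$ and $\nu$ be non-zero elements of a field. If $V$ is a finite dimensional representation of $\cB_m(q,\nu)$ then $W_n(V)$ is a representation of $\cB_n(q,q\nu)$.
\end{thm}

Call $q,\nu\in\C^*$ \emph{independent} if $q^a\nu^b=1$ only for $a=b=0$. In this case $\cB_n(q,\nu)$ has one irreducible representation $V^n_\lambda(\nu)$ for each partition $\lambda$ of a number of the form $n-2f$, where $f\ge0$.

\begin{thm}\label{thm:main}
Suppose $q$ and $\nu$ are independent. Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be a partition of $n-2f$, let $\mu=(\lambda_2,\lambda_3,\dots)$, and let $m=n-\lambda_1$. Then
$$W_n(V^m_\mu(\nu))\cong V^n_\lambda(q\nu).$$
\end{thm}

The case $m=2$, $\mu=\emptyset$ is Zinno's theorem. The case $m=2$, $\mu=(2)$ is the generic form of Bigelow's theorem on the $(n-2,2)$ representation. In Section \ref{sec:all} we deduce an inductive description of every irreducible representation, starting from the trivial one.

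The reason for Theorem \ref{thm:bmw} is that the BMW relations stop three points of a configuration from gathering at one puncture. Two points can do so, but only in the eigenspace of $\nu$. The rest of the proof consists of a computation with two punctures and a comparison of eigenvalues of full twists.

The closest earlier work is \cite{Bi04}, and the homological construction of the generic Hecke representations by Lawrence \cite{La96}, which covers the case $f=0$. There are also homological models for representations of quantum groups, with one colour of point for each simple root \cite{SV91}, \cite{BM24}. For the vector representations of orthogonal and symplectic groups these concern BMW algebras in which $\nu^2$ is a power of $q$. Our formulae are the ones suggested by restricting from $\mathfrak{so}_N$ to $\mathfrak{so}_{N-2}$, although we make no use of quantum groups.

These results fall short of the main open problem in the subject, which is whether the Temperley-Lieb and Hecke representations of $B_n$ are faithful. We also do not identify $W_n(V)$ when the parameters are dependent.

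From now on $D$ is the unit disk, $p_1<\dots<p_n$ are interior points on the real axis, and $D_n$ is $D$ with these points removed. We regard $B_n$ as the mapping class group of $D_n$, with the generator $\sigma_i$ an anticlockwise half twist. Its full twist is $\Delta_n^2$. All representations are finite dimensional.

\section{Definitions}

\subsection{The construction}

Let $K$ be a field and let $q\in K\setminus\{0,1\}$. Let $V$ be a representation of $B_m$ over $K$. We write $s_1,\dots,s_{m-1}$ for the action of the generators on $V$. There is a second action of $B_m$ on $V$, given by
$$\tau_i=-q^{-1}s_i.$$

Let $C=C_m(D_n)$ be the space of $m$-element subsets of $D_n$, with a basepoint consisting of points on $\partial D$. A loop $g$ in $C$ determines a braid in $B_m$, and also an integer $w(g)$, the total winding number of its points around the punctures. Let $\cL$ be the local system with fibre $V$ in which $g$ acts as $q^{w(g)}$ times its braid, acting through the $\tau_i$. For $m=2$, the operator $\tau_1$ is the parameter $t$ of \cite{Bi03}.

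All homology has coefficients in $\cL$ unless stated otherwise, and $H^\BM$ denotes Borel--Moore homology. An element of $B_n$ lifts to a unique map of $\cL$ that fixes the fibre over the basepoint, so $B_n$ acts on these homology groups. Following \cite{Bi04}, let $W_n(V)$ be the image of
$$H_m(C)\to H_m^\BM(C,\partial C).$$
When we use $k<m$ points, it is understood that $V$ has been restricted to $B_k$.

\subsection{The BMW algebra}\label{sec:bmw}

For $\nu\in K^*$ let
$$e_i=\frac{(\sigma_i-1)(\sigma_i+q)}{(q-1)\nu}.$$
The algebra $\cB_n(q,\nu)$ is the quotient of $KB_n$ by the relations
\begin{itemize}
\item $\sigma_ie_i=\nu e_i$,
\item $e_i\sigma_j^{\pm1}e_i=(q/\nu)^{\pm1}e_i$ if $|i-j|=1$.
\end{itemize}
This is the algebra of \cite{BW89} and \cite{Mu87}. The usual generators, with eigenvalues $v$, $-v^{-1}$ and $r^{-1}$, are $v\sigma_i$, where $q=v^{-2}$ and $\nu=(vr)^{-1}$. Setting $e_i=0$ gives the Hecke algebra. We have $e_i^2=\delta e_i$, where
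$$\delta=\frac{(\nu-1)(\nu+q)}{(q-1)\nu}.$$
In the tangle description, a cup can slide past other strands. In our scaling this gives
\begin{equation}\label{eq:cups}
\sigma_2\sigma_1^2\sigma_2e_1=q^2e_1,\qquad
\sigma_2\sigma_1\sigma_3\sigma_2e_1e_3=q^2e_1e_3.
\end{equation}
The same presentation defines an algebra over $R=\Z[q^{\pm1},\nu^{\pm1},(q-1)^{-1}]$. It is torsion-free over $R$, since it becomes a free module after adjoining $v$ \cite{Mo10}.

Suppose $q,\nu\in\C^*$ are independent. We use the following standard facts, for which see \cite{BW89}, \cite{We90} and \cite{LR97}.
\begin{itemize}
\item[(B1)] The algebra $\cB_n(q,\nu)$ is semisimple. Its irreducible representations are the $V^n_\lambda(\nu)$. Those with $|\lambda|=n$ are the Specht modules $S^\lambda$ of the Hecke algebra, with $S^{(n)}$ trivial. The restriction of $V^n_\lambda$ to $B_{n-1}$ is the direct sum of the representations whose partitions differ from $\lambda$ by one box.
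\item[(B2)] If $|\lambda|=n-2f$ then $\Delta_n^2$ acts on $V^n_\lambda(\nu)$ as
$$q^{\binom n2-c(\lambda)-f}\,\nu^{2f}.$$
Here $c(\lambda)$ is the sum of the contents (column minus row) of the boxes of $\lambda$.
\item[(B3)] For a representation $U$ of $\cB_n(q,\nu)$, let $U^{[f]}$ be the subspace on which $\sigma_{n-1},\sigma_{n-3},\dots,\sigma_{n-2f+1}$ all act as $\nu$. This is a representation of $B_{n-2f}$. If $U=V^n_\lambda$ then $U^{[f]}$ is $V^{n-2f}_\lambda$ when $|\lambda|\le n-2f$, and is zero otherwise.
\end{itemize}

\section{Rays and lassos}

In this section $V$ is an arbitrary representation of $B_m$. Let $J$ be the closed lower half of $\partial D$, and let $\partial_JC$ be the set of configurations that meet $J$. Let
$$\Lambda_m=H_m(C,\partial_JC),\qquad N_m=H_m^\BM(C,\partial_JC).$$
The map defining $W_n(V)$ factors as
$$H_m(C)\to\Lambda_m\xrightarrow{\ \iota\ }N_m\to H^\BM_m(C,\partial C).$$
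Let $M_n(V)$ be the image of $\iota$. Thus $W_n(V)$ is a subquotient of $M_n(V)$, which is the easier of the two to compute.

\subsection{Rays}

Let $\rho_i$ be the open vertical edge from $J$ to $p_i$. Suppose $\pi=(\pi_1,\dots,\pi_n)$ is a sequence of non-negative integers with sum $m$. The configurations with $\pi_i$ points on $\rho_i$ for each $i$ form an open $m$-cell.

We trivialise $\cL$ over this cell by sliding the points down to $J$, using the same rule on every ray to arrange them from left to right. We orient the cell using the same order. Each $x\in V$ now determines a class $x[\pi]\in N_m$.

The compression argument of \cite[Lemma 3.1]{Bi04} (see also \cite{AP20}) identifies the Borel--Moore homology of $(C,\partial_JC)$ with that of the union of these cells. It is therefore concentrated in degree $m$, and
$$N_m=\bigoplus_\pi V[\pi].$$
The same argument shows that $H^\BM_*(C)$ is concentrated in degree $m$.

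Collapsing $J$ to a point $d$ does not change $D_n\setminus J$. The configurations containing $d$ form a copy of $C_{m-1}(D_n\setminus\{d\})$. We obtain an exact sequence of representations of $B_n$,
\begin{equation}\label{eq:exact}
0\to H_m^\BM(C)\to N_m\to N_{m-1}\to0.
\end{equation}

The action of $B_n$ is local in the following sense. Divide the punctures into consecutive blocks of sizes $h_1,\dots,h_r$. The group $B_{h_1}\times\dots\times B_{h_r}$ is supported in disjoint neighbourhoods of the blocks of rays, so it preserves the numbers $k_1,\dots,k_r$ of points in the blocks. On the corresponding summand of $N_m$, the factor $B_{h_i}$ acts just as it does for $k_i$ points in $D_{h_i}$, with $V$ restricted to the $i$th factor of $B_{k_1}\times\dots\times B_{k_r}$. We call this the \emph{block decomposition}.

\begin{lem}\label{lem:triangular}
Let $n=2$. Then $\sigma_1(x[a,0])=x[0,a]$, and
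$$\sigma_1(x[a,b])\in q^{b-ab}(\beta_{a,b}\,x)[b,a]+\sum_{c=1}^bV[b-c,a+c].$$
Here $\beta_{a,b}$ is the positive braid exchanging a block of $a$ strands with a block of $b$ strands, acting through the $s_i$.
\end{lem}

\begin{proof}
The edge $\sigma_1(\rho_1)$ is isotopic to $\rho_2$, which gives the first statement. The edge $\sigma_1(\rho_2)$ goes up on the right of $p_2$ and over the top of it. We can pull it down to touch $J$ on the left of $p_2$, and then let it follow $\rho_1$. Cut the cell according to the number $c$ of points that lie on the part of this edge going around $p_2$. The piece with a given $c$ lies in $V[b-c,a+c]$.

In the piece with $c=0$, each of the $b$ points has gone once around $p_2$, which contributes $q^b$. They have also passed anticlockwise around the other $a$ points. They acquire no twist among themselves, since the turn over $p_2$ cancels the turn at $J$. The resulting braid acts through the $\tau_i$ as $(-q^{-1})^{ab}\beta_{a,b}$. Finally, reordering the coordinates changes the orientation by $(-1)^{ab}$.
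\end{proof}

\subsection{Lassos}

A \emph{lasso} around $p_i$ is an embedded edge with endpoints on $J$ that follows the boundary of a thin neighbourhood of $\rho_i$. Take $\pi_i$ nested lassos around each $p_i$. Their product is a cube in $C$ with boundary in $\partial_JC$. We trivialise $\cL$ over it using the left endpoints of the lassos, and obtain classes $x\langle\pi\rangle\in\Lambda_m$.

Let $N'_m$ be defined like $N_m$, but using the upper half of $\partial D$ and the dual local system. Poincar\'e duality gives a non-singular $B_n$-invariant pairing between $\Lambda_m$ and $N_m'$. The cube for $\pi$ meets the cell of upward rays for $\pi$ transversely in one point, and misses the other cells. Hence
$$\Lambda_m=\bigoplus_\pi V\langle\pi\rangle.$$

The lassos around $p_i$ can be compressed onto $\rho_i$. It follows that there are elements $S_j\in\Z[q^{\pm1}]B_j$, not depending on $V$, such that
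$$\iota(x\langle\pi\rangle)=(S_{\pi_1}\otimes\dots\otimes S_{\pi_n})(x)\,[\pi],$$
where the factors act on consecutive blocks of strands. In particular, $M_n(V)$ is the direct sum of its intersections with the $V[\pi]$, and inherits the block decomposition. Up to units, we have
\begin{equation}\label{eq:S}
S_1=1-q,\qquad S_2=(1-q)(1+q\tau_1)(1-\tau_1).
\end{equation}
The second formula comes from cutting a square into eight triangles; see \cite[Section 4]{Bi03} and the proof of \cite[Theorem 5.1]{Bi04}.

\begin{lem}\label{lem:kernel}
The kernel of $S_j$ on $V$ contains
\begin{itemize}
\item the kernel of $S_k$ acting on the $k$ innermost lassos, for each $k\le j$, and
\item the vectors fixed by $\tau_i$, for each $i<j$.
\end{itemize}
\end{lem}

\begin{proof}
For the first statement, compress the $k$ innermost lassos onto the ray while the others stay where they are.

For the second, note that two adjacent lassos are parallel. In Borel--Moore homology we can bring them together, and their product then breaks along its diagonal into two copies of the same triangle. The copies have opposite orientations, and their trivialisations differ by the half twist that exchanges the two points. So they cancel on any vector fixed by this half twist.
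\end{proof}

\subsection{Full twists}

The map $\Delta_n^2$ is isotopic to the identity through homeomorphisms that turn the boundary once. During this isotopy the basepoint of $C$ makes a full twist around all of the punctures. Thus
\begin{equation}\label{eq:twist}
\Delta_n^2\ \text{ acts on $H_m(C)$ and $H^\BM_m(C)$ as }\ q^{nm}\,\Omega_m,
\end{equation}
where $\Omega_m$ is the full twist of $B_m$ acting on $V$ through the $\tau_i$.

\begin{lem}\label{lem:eigen}
Divide the punctures into consecutive blocks of sizes $h_1,\dots,h_r$. Suppose $z_1,\dots,z_r$ are simultaneous eigenvalues of the full twists of the blocks, on $N_m$ or on $\Lambda_m$. Then there are $k_1,\dots,k_r\ge0$ with $\sum k_i\le m$ such that $z_i$ is an eigenvalue of $q^{h_ik_i}\Omega_{k_i}$ for each $i$.
\end{lem}

\begin{proof}
For $N_m$, use the block decomposition, and apply \eqref{eq:exact} and \eqref{eq:twist} to each block. The same applies to $N'_m$ with the dual local system, and $\Lambda_m$ is dual to $N'_m$.
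\end{proof}

The next lemma says that whatever is lost in passing from $M_n(V)$ to $W_n(V)$ involves fewer than $m$ points.

\begin{lem}\label{lem:lower}
Each composition factor of the kernel of $N_m\to H_m^\BM(C,\partial C)$ occurs in $N_k$ for some $k<m$. Each composition factor of the cokernel of $H_m(C)\to\Lambda_m$ occurs in $\Lambda_k$ for some $k<m$.
\end{lem}

\begin{proof}
Let $C_k^\circ$ be the space of configurations of $k$ points in the interior of $D_n$. Then $H^\BM_*(C,\partial C)=H^\BM_*(C_m^\circ)$. Let $Z$ be the complement of $C_m^\circ$ in $C\setminus\partial_JC$. There is an exact sequence
$$H_i^\BM(Z)\to H^\BM_i(C,\partial_JC)\to H_i^\BM(C^\circ_m)\to H_{i-1}^\BM(Z).$$
Stratify $Z$ by the number $j\ge1$ of points on the open arc $\partial D\setminus J$. The $j$th stratum is the product of an open $j$-cell and $C^\circ_{m-j}$, and $B_n$ acts on the second factor.

By induction on $m$, the groups $H_i^\BM(Z)$ and $H_i^\BM(C_m^\circ)$ vanish for $i<m$. Hence $H^\BM_m(C_m^\circ)$ is a quotient of $N_m$, and likewise for smaller numbers of points. The composition factors of $H_m^\BM(Z)$ occur in the groups $H^\BM_{m-j}(C^\circ_{m-j})$, and so in the $N_{m-j}$. This proves the first statement.

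Under Poincar\'e duality, the map $H_m(C)\to\Lambda_m$ is the transpose of the map from $N_m'$ to the Borel--Moore homology of $C_m^\circ$ with dual coefficients. The second statement is therefore dual to the first.
\end{proof}

\section{A representation of the BMW algebra}

In this section $V$ is a representation of $\cB_m(q,\nu)$, and $e_i$ denotes the action on $V$ of the element defined in Section \ref{sec:bmw}. We prove Theorem \ref{thm:bmw} by showing that $M_n(V)$ is a representation of $\cB_n(q,q\nu)$.

The matrices of $\iota$ and of the action of $B_n$ on $N_m$ have entries in $\Z[q^{\pm1}]B_m$ that do not depend on $V$. So the assertion that an element of $RB_n$ annihilates $M_n(V)$ for all $V$ is a list of identities in the BMW algebra over $R$. The same goes for the assertion $S_j=0$. Since that algebra is torsion-free, it is enough to check such assertions when $K=\C$, the parameters are algebraically independent, and $V$ is irreducible. We call this the \emph{generic case}.

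\subsection{At most two points at a puncture}

\begin{lem}\label{lem:three}
We have
$$M_n(V)=\bigoplus_{\pi\in\{0,1,2\}^n}(e_\pi V)[\pi],$$
where the sum is over those $\pi$ with sum $m$, and $e_\pi$ is the product of the $e_i$ corresponding to the entries of $\pi$ that equal $2$.
\end{lem}

\begin{proof}
By \eqref{eq:S}, $S_1$ is invertible and $S_2$ is a unit times $e_1$. We must show that $S_j=0$ for $j\ge3$. By Lemma \ref{lem:kernel} we can assume $j=m=3$, and we can work in the generic case. Number the strands so that the first two are the innermost lassos.

The kernel of $S_3$ contains the kernel of $e_1$, so there is nothing to prove unless $V$ is the three-dimensional representation $V^3_{(1)}$. Here $\ker e_1$ has dimension two. The kernel of $S_3$ also contains the vectors fixed by $\tau_2$, which form the $(-q)$-eigenspace of $s_2$. It suffices to show that this eigenspace is not contained in $\ker e_1$.

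The eigenspace is the image of $P=s_2-(1+\nu)+\nu s_2^{-1}$. The defining relations give
$$e_1Pe_1=\left(\frac q\nu-(1+\nu)\delta+\frac{\nu^2}{q}\right)e_1.$$
The scalar is a Laurent polynomial in $\nu$ whose coefficient of $\nu^2$ is $q^{-1}-(q-1)^{-1}$. It is therefore non-zero.
\end{proof}

\subsection{Two punctures}

\begin{lem}\label{lem:two}
Let $n=2$.
\begin{itemize}
\item[(a)] If $m\neq2$ then $(\sigma_1-1)(\sigma_1+q)$ annihilates $M_2(V)$. If $m=4$ then $\sigma_1$ acts as the identity.
\item[(b)] Suppose $q$ and $\nu$ are independent, $m=2$, and $V$ is one-dimensional. If $s_1$ is $1$ or $-q$ then $\sigma_1$ acts on $M_2(V)$ as $s_1$. If $s_1=\nu$ then $M_2(V)$ has dimension three, and $\sigma_1$ has eigenvalues $1$, $-q$ and $q\nu$.
\end{itemize}
\end{lem}

\begin{proof}
We first find the eigenvalues of $\sigma_1$ on $N_0$, $N_1$ and $N_2$ for one-dimensional $V$. By Lemma \ref{lem:triangular}, its determinants on these spaces are $1$, $-q$ and $-q^2s_1$. By \eqref{eq:exact}, its eigenvalues are therefore
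\begin{equation}\label{eq:list}
1\ \text{ on } N_0,\qquad 1,\,-q\ \text{ on } N_1,\qquad 1,\,-q,\,qs_1\ \text{ on } N_2.
\end{equation}

Consider (b). If $s_1=\nu$ then $e_1\ne0$, so $M_2(V)=N_2$. Otherwise $M_2(V)=V[1,1]$. This is invariant, so $\sigma_1$ acts on it as $s_1$ by Lemma \ref{lem:triangular}.

We prove (a) in the generic case. For $m=0,1$ it follows from \eqref{eq:list}, and for $m>4$ we have $M_2(V)=0$.

If $m=4$ then $M_2(V)=(e_1e_3V)[2,2]$. By Lemma \ref{lem:triangular}, $\sigma_1$ acts as $q^{-2}\beta_{2,2}$. This is the identity by \eqref{eq:cups}.

Finally let $m=3$. Then
$$M_2(V)=(e_1V)[2,1]\oplus(e_2V)[1,2].$$
This is zero unless $V=V^3_{(1)}$, in which case both summands have dimension one. By Lemma \ref{lem:triangular}, $\sigma_1$ takes the first summand to the second by $q^{-1}\beta_{2,1}$. It takes the second to the first, modulo the second, by $\beta_{1,2}$. By \eqref{eq:cups} its determinant is $-q^{-1}q^2=-q$.

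By \eqref{eq:exact}, each eigenvalue of $\sigma_1$ is an eigenvalue on $N_2$ or on $H_3^\BM(C)$. In the first case it is one of $1$, $-q$, $q$, $-q^2$, $q\nu$, by \eqref{eq:list}. In the second case it has the form $\pm q^a\nu$, by \eqref{eq:twist} and (B2). The only two of these numbers with product $-q$ are $1$ and $-q$.
\end{proof}

\subsection{Three punctures}

\begin{proof}[Proof of Theorem \ref{thm:bmw}]
We can work in the generic case. The relations of $\cB_n(q,q\nu)$ involve at most three consecutive strands. By the block decomposition and Lemma \ref{lem:two}, every $\sigma_i$ satisfies
$$(\sigma_i-1)(\sigma_i+q)(\sigma_i-q\nu)=0$$
on $M_n(V)$. For the remaining relations we can assume $n=3$.

The quotient of $\C B_3$ by this cubic relation is semisimple of dimension $24$; see for example \cite{Ma12}. It has three irreducible representations of dimension one, three of dimension two, and one of dimension three. The algebra $\cB_3(q,q\nu)$ has dimension $15$, and is obtained by discarding the following three of them:
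\begin{itemize}
\item the two-dimensional representations in which $\sigma_1$ has eigenvalues $\xi$ and $q\nu$, where $\xi$ is $1$ or $-q$;
\item the one-dimensional representation in which $\sigma_1=q\nu$.
\end{itemize}
We must show that these do not occur in $M_3(V)$.

By Lemma \ref{lem:eigen} and (B2), every eigenvalue of $\Delta_3^2$ on $M_3(V)$ has the form $q^a\nu^{2f}$ with $2f\le m$. On the two-dimensional representations above, $\Delta_3^2$ acts as $-(\xi q\nu)^3$. This has odd degree in $\nu$, so they do not occur.

On the one-dimensional representation, $\Delta_3^2$ acts as $(q\nu)^6$, which forces $m\ge6$. By Lemma \ref{lem:three} the only possibility is $\pi=(2,2,2)$. But there $\sigma_1$ acts as the identity, by Lemma \ref{lem:two}(a).
\end{proof}

\section{The irreducible representations}

We now prove Theorem \ref{thm:main}. Let $q$, $\nu$, $\lambda$, $\mu$, $m$ and $f$ be as in its statement, so $|\mu|=m-2f$. Let $V=V^m_\mu(\nu)$. The parameters $q$ and $q\nu$ are also independent, so $M_n(V)$ and its subquotient $W_n(V)$ are semisimple representations of $\cB_n(q,q\nu)$.

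Since $\Delta_m^2$ has length $m(m-1)$, it follows from (B2) that $\Omega_k$ acts on a summand $V^k_\alpha(\nu)$ of $V$ as
\begin{equation}\label{eq:omega}
q^{-\binom k2-c(\alpha)-g}\,\nu^{2g},\qquad\text{where }|\alpha|=k-2g.
\end{equation}

\subsection{An upper bound}

\begin{lem}\label{lem:pieri}
Let $\kappa$ be a partition of $n-2f$. The multiplicity of $V^n_\kappa(q\nu)$ in $M_n(V)$ is one if $\kappa$ is obtained from $\mu$ by adding a horizontal strip, and is zero otherwise.
\end{lem}

\begin{proof}
Suppose $f\ge1$, and apply the block decomposition for $B_{n-2}\times B_2$. By Lemma \ref{lem:two}, the eigenvalue $q\nu$ of $\sigma_{n-1}$ occurs only when the last block contains two points and $s_{m-1}$ acts as $\nu$. It then occurs once for each dimension of the $\nu$-eigenspace of $s_{m-1}$. This identification commutes with the action of $B_{m-2}$ on $V$, so $M_n(V)^{[1]}\cong M_{n-2}(V^{[1]})$. Repeating this and using (B3), we get, for any $f$,
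$$M_n(V)^{[f]}\cong M_{n-2f}(S^\mu).$$
By (B3) again, the multiplicity we want is that of $S^\kappa$ in the right-hand side.

The $e_i$ vanish on $S^\mu$, so $M_{n-2f}(S^\mu)$ is the sum of the $S^\mu[\pi]$ over sequences $\pi$ of zeros and ones. By Lemma \ref{lem:two}, it is a representation of the Hecke algebra. Consider $\pi=(1,\dots,1,0,\dots,0)$, with $m-2f$ ones and $n-m$ zeros. By Lemma \ref{lem:triangular}, the group $B_{m-2f}\times B_{n-m}$ acts on this summand as $S^\mu\otimes S^{(n-m)}$. The summand generates the whole representation, because $\sigma_1(x[1,0])=x[0,1]$.

Counting dimensions, we see that $M_{n-2f}(S^\mu)$ is induced from $S^\mu\otimes S^{(n-m)}$. The lemma now follows from Pieri's rule.
\end{proof}

The partition $\lambda$ is obtained from $\mu$ by adding a horizontal strip. Thus $V^n_\lambda(q\nu)$ occurs exactly once in $M_n(V)$.

\begin{lem}\label{lem:upper}
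The representation $W_n(V)$ is either zero or $V^n_\lambda(q\nu)$.
\end{lem}

\begin{proof}
By \eqref{eq:twist} and \eqref{eq:omega}, $\Delta_n^2$ acts on $W_n(V)$ as
$$q^{nm-\binom m2-c(\mu)-f}\,\nu^{2f}.$$
We have $c(\lambda)=\binom{n-m}2+c(\mu)-(m-2f)$, so this scalar equals
$$q^{\binom n2-c(\lambda)-f}\,(q\nu)^{2f}.$$
Suppose $V^n_\kappa(q\nu)$ occurs in $W_n(V)$. By (B2) and independence, $|\kappa|=|\lambda|$ and $c(\kappa)=c(\lambda)$.

By Lemma \ref{lem:pieri}, $\kappa_{i+1}\le\mu_i=\lambda_{i+1}$ for all $i\ge1$. So $\kappa$ is obtained from $\lambda$ by moving boxes from lower rows to the end of the first row. A box that is removed has content at most $\lambda_1-2$, and a box that is added has content at least $\lambda_1$. Hence no box is moved, and $\kappa=\lambda$. Its multiplicity is at most one, by Lemma \ref{lem:pieri}.
\end{proof}

\subsection{A lower bound}

\begin{lem}\label{lem:needs}
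If $k<m$ then $V^n_\lambda(q\nu)$ is not a composition factor of $N_k$ or of $\Lambda_k$.
\end{lem}

\begin{proof}
Divide the punctures into one block for each column of $\lambda$, with size the height of that column, followed by $f$ blocks of size two. The Specht module $S^\lambda$ has a non-zero vector on which the generators within each column act as $-q$. By (B3), $V^n_\lambda(q\nu)$ has such a vector on which, in addition, the generator in each of the last $f$ blocks acts as $q\nu$. On this vector, the full twist of a column of height $h$ acts as $q^{h(h-1)}$, and the full twist of each of the last $f$ blocks acts as $q^2\nu^2$.

Suppose these are simultaneous eigenvalues on $N_k$ or $\Lambda_k$. Let $k_i$ be the integers given by Lemma \ref{lem:eigen}, and use \eqref{eq:omega}.

For each of the last $f$ blocks we must have $g=1$, and so $k_i\ge2$. For a column of height $h$ we must have $g=0$, and
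$$h(h-1)=hk_i-\binom{k_i}2-c(\alpha)$$
for some partition $\alpha$ of $k_i$. Since $c(\alpha)\ge-\binom{k_i}{2}$, this gives $k_i\ge h-1$. There are $\lambda_1$ columns, so
$$k\ge\sum k_i\ge|\lambda|-\lambda_1+2f=m.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be the image of $H_m(C)$ in $M_n(V)$. Then $M_n(V)/U$ is a quotient of the cokernel of $H_m(C)\to\Lambda_m$. Also, $W_n(V)$ is the quotient of $U$ by part of the kernel of $N_m\to H_m^\BM(C,\partial C)$.

By Lemmas \ref{lem:lower} and \ref{lem:needs}, $V^n_\lambda(q\nu)$ occurs in neither this cokernel nor this kernel. It does occur in $M_n(V)$, so it occurs in $W_n(V)$. The theorem now follows from Lemma \ref{lem:upper}.
\end{proof}

\subsection{Starting from the trivial representation}\label{sec:all}

Theorem \ref{thm:main} builds $V^n_\lambda$ from a representation of a smaller braid group whenever $\lambda\ne\emptyset$. The one remaining representation, which exists when $n$ is even, is carried by a space that we have already constructed.

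\begin{cor}
Suppose $q$ and $\nu$ are independent and $n\ge2$ is even. Then $V^n_\emptyset(\nu)$ restricts to $B_{n-1}$ as
$$W_{n-1}(V^{n-2}_\emptyset(q^{-1}\nu)).$$
The generator $\sigma_{n-1}$ acts as $1$, $-q$ and $\nu$ on the $B_{n-2}$-summands labelled $(2)$, $(1,1)$ and $\emptyset$, respectively. Thus every irreducible representation of $\cB_n(q,\nu)$, for every $n$, is obtained from the trivial representation of $B_0$ by repeating the homological construction and this extension.
\end{cor}

\begin{proof}
By (B1) the restriction is $V^{n-1}_{(1)}(\nu)$, so the first statement follows from Theorem \ref{thm:main}. The restriction to $B_{n-2}$ is the sum of the listed representations, the first two being absent if $n=2$. These are distinct, so $\sigma_{n-1}$ acts on each as a scalar. In $B_n$ we have
$$\Delta_n^2\Delta_{n-1}^{-2}=\sigma_{n-1}\,\Delta_{n-1}^2\Delta_{n-2}^{-2}\,\sigma_{n-1}.$$
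By (B2), the squares of the three scalars are therefore $1$, $q^2$ and $\nu^2$. Each scalar is one of $1$, $-q$, $\nu$, which proves the second statement. The last statement follows by induction on $n$.
\end{proof}

\end{document}
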